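# Minimax rates for optimal transport costs with errors in variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the optimal transport cost between two arbitrary distributions on $[0,1]^d$ from samples contaminated by additive errors. The error law is known and ordinary smooth of order $\beta$. Without errors, the minimax rate for $W_p^p$ is $n^{-1/2}\vee n^{-\alpha/d}$ up to logarithms, where $\alpha=p\wedge2$. We prove that with errors it is, again up to logarithms,
$$n^{-1/2}\vee n^{-\alpha/(d+2\beta)}\vee n^{-\alpha/(d-1+\alpha(2\beta-1))}$$
for all $d\ge1$, $p\ge1$ and $\beta>0$. The last term has no analogue for direct observations. It comes from the kinks of Kantorovich potentials, and for the quadratic cost it dominates exactly when $\beta>3/2$. For the risk taken uniformly over the target distribution, the bounds match up to constants when $d\ge2$, outside the boundaries between regimes. The main tool is an entropy bound for second differences of semiconvex functions, which refines Bronshtein's theorem.

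## 1. Introduction

Let $\mathcal P$ be the set of probability measures on $\Omega=[0,1]^d$. For a cost function $\mathsf c$, the optimal transport cost between $\mu,\nu\in\mathcal P$ is
$$T_{\mathsf c}(\mu,\nu)=\inf_\pi\int \mathsf c(x,y)\,d\pi(x,y),$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. We write $T_p=W_p^p$ when $\mathsf c(x,y)=|x-y|^p$. This quantity is used to compare point clouds in microscopy, genomics and particle physics (see [1]), where positions are measured with limited accuracy. We therefore suppose that the data are
$$Z_i=X_i+\xi_i,\qquad Z_i'=Y_i+\xi_i',\qquad i=1,\dots,n. \tag{1.1}$$
Here $X_i\sim\mu$, $Y_i\sim\nu$, the errors have a known density $\eta$, and all variables are independent. No regularity is required of $\mu$ or $\nu$.

The direct case is well understood. Chizat et al. [5] showed that the empirical quadratic cost converges at the rate $n^{-2/d}$ for $d>4$, although the empirical measure only converges at the rate $n^{-1/d}$. Manole and Niles-Weed [17] obtained $n^{-\alpha/d}$ for costs of Hölder regularity $\alpha\le2$. Following [18], they also proved that this rate is minimax up to logarithms. Refinements can be found in [12, 13]. The upper bounds in [5, 12, 17] rest on the semiconvexity of Kantorovich potentials and on Bronshtein's entropy bound [2].

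In model (1.1) the empirical cost tends to the cost between $\mu*\eta$ and $\nu*\eta$, so a deconvolution is needed. The existing theory concerns the recovery of $\mu$ in Wasserstein distance [4, 6, 7, 20, 21]. It gives bounds for $T_p$ through the triangle inequality, but these make no use of the smoothness of the cost. For Laplace errors on the line, for instance, [6] yields the rate $n^{-1/5}$ for $T_2$. To our knowledge, the minimax rate for smooth transport costs in model (1.1) has not been determined, even for $d=1$ and $p=2$.

We determine its exponent for every dimension and every $p\ge1$. In classical deconvolution problems [10], errors of order $\beta$ replace $d$ by $d+2\beta$, which would give $n^{-2/(d+2\beta)}$ for $T_2$. This rule fails for $\beta>3/2$, where the rate is
$$n^{-2/(d+4\beta-3)}.$$
For Laplace errors on the line we obtain $n^{-1/3}$.

The reason is that a potential may have a kink along a hypersurface, and $\mu$ may concentrate near it. Smoothing at bandwidth $h$ then creates a bias of order $h$ instead of $h^2$. Related first-order effects are known for absolute moments in one-dimensional deconvolution [11, 19] and for Gaussian-smoothed transport [8]. An optimal estimator has to resolve fine scales near the kinks without knowing where they are. We show that this is affordable: the part of a potential that is visible at the finest scales has only the entropy of a function of $d-1$ variables.

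Several of our ingredients are classical. They include multiscale thresholding in inverse problems [9], minimum distance estimation [25], and moment matching [3, 14], which was applied to $W_1$ in [15]. We bound the variance of a deconvolved test function by the size of its support, as Loustau and Marteau [16] do for indicator functions. Our entropy bound, Lemma A.1, is a quantitative relative of Zajíček's theorem [26] that the kinks of a convex function lie on countably many graphs of differences of convex functions.

Section 2 gives the assumptions and the lower bound. Section 3 presents the estimator and its risk, and Section 4 lists the questions that remain. The theorems are proved in Section 5, using lemmas collected in the Appendix.

## 2. Lower bound

### 2.1. Model setting

We write $\mathcal F[g](\omega)=\int e^{i\omega\cdot x}g(x)\,dx$.

**Cost assumption.** For some $\alpha\in[1,2]$, the function $\mathsf c$ is Lipschitz on $[-1,2]^d\times[-1,2]^d$ and, if $\alpha>1$, has an $(\alpha-1)$-Hölder gradient there.

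The cost $|x-y|^p$ satisfies this assumption with $\alpha=p\wedge2$.

**Noise assumption.** There are $\beta>0$ and $C>0$ with the following properties.

- **(N1)** For each $h\in(0,1]$ there is a real function $\mathcal K_h$ such that $\|\mathcal K_h\|_1\le Ch^{-\beta}$ and $\mathcal F[\mathcal K_h]\,\mathcal F[\eta]=1$ on $\{|\omega|\le2/h\}$.
- **(N2)** For all $t\in\mathbb R^d$, $\|\eta(\cdot+t)-\eta\|_1\le C|t|^\kappa$, where either $\kappa=1$ or $(\beta-1/2)_+<\kappa<1$.
- **(N3)** We have $|\mathcal F[\eta](\omega)|\le C(1+\min_i|\omega_i|)^{-\beta}$. Moreover, $\int(g*\eta)^2/\eta\le C\int(g*\eta)^2$ for every $g\in L^2$ vanishing outside $[1/2,1]^d$, with the convention $0/0=0$.

The upper bound uses (N1) and (N2), and the lower bound uses only (N3). Lemma A.4 verifies all three conditions for two families:

- **(a)** the generalized Laplace laws $\mathcal F[\eta](\omega)=(1+|\omega|^2)^{-\beta/2}$, for every $d\ge1$ and $\beta>0$;
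- **(b)** errors with independent coordinates, each either of type (a) with order $\beta_i>1$ or Gamma with shape $\beta_i\ge1$. In this case $\beta=\sum_i\beta_i$.

The rates are expressed through
$$D_1=\frac{d+2\beta}{\alpha},\qquad D_2=2\beta-1+\frac{d-1}{\alpha},\qquad D=\max\{2,D_1,D_2\}.$$

### 2.2. Lower bound for the power costs

**Theorem 1.** *Assume (N3). Let $p\ge1$ and $\alpha=p\wedge2$. There is $c>0$ such that, for all large $n$,*
$$\inf_{\hat T}\sup_{\mu,\nu\in\mathcal P}\mathbb E\,|\hat T-T_p(\mu,\nu)|\ge c\,n^{-1/D}(\log n)^{-3}, \tag{2.1}$$
*even if $\nu$ is revealed to the statistician. For estimators of the whole function $\nu\mapsto T_p(\mu,\nu)$ based on $Z_1,\dots,Z_n$,*
$$\inf_{\hat T(\cdot)}\sup_{\mu\in\mathcal P}\mathbb E\sup_{\nu\in\mathcal P}|\hat T(\nu)-T_p(\mu,\nu)|\ge c\,n^{-1/D}. \tag{2.2}$$

We have $D_2>D_1$ if and only if $\alpha>1$ and $\beta>(\alpha+1)/(2\alpha-2)$. This threshold does not depend on the dimension.

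For $p=1$, (2.2) shows that $\mu$ cannot be estimated in $W_1$ faster than $n^{-1/(d+2\beta)}$. On the other hand, $D<d+2\beta$ whenever $\alpha>1$ and $d+2\beta>2$. In that case, no bound through $W_1(\hat\mu,\mu)$ can reach the rate $n^{-1/D}$.

The preprint [20] states the $W_1$ rate $n^{-1/(2\beta+1)}$, in our notation, for product errors in every dimension. For $d\ge2$ this is incompatible with (2.2). The argument there bounds $W_1$ by a constant times its max-sliced version, and such a bound fails in general: for $d\ge3$, the empirical measure of a uniform sample converges at the rates $n^{-1/d}$ and $n^{-1/2}$ in these two distances.

## 3. Upper bounds

### 3.1. Estimation of $T_{\mathsf c}$

Let $\mathcal S_\alpha$ be the class of 1-Lipschitz functions $f:\mathbb R^d\to\mathbb R$ that vanish outside $[-1,2]^d$ and have a *slope* at every point $x$. By this we mean a vector $s$ with $|s|\le1$ such that
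$$f(x+z)\ge f(x)+s\cdot z-|z|^\alpha\qquad\text{for all }z\in\mathbb R^d. \tag{3.1}$$
For a signed measure $\sigma$, put $\|\sigma\|_{\mathcal S_\alpha}=\sup_{f\in\mathcal S_\alpha}|\int f\,d\sigma|$. Under the Cost assumption, duality gives (Lemma A.3)
$$|T_{\mathsf c}(\mu',\nu')-T_{\mathsf c}(\mu,\nu)|\le C\big(\|\mu'-\mu\|_{\mathcal S_\alpha}+\|\nu'-\nu\|_{\mathcal S_\alpha}\big). \tag{3.2}$$
It is therefore enough to estimate each measure in this norm.

We first separate the scales. Let $h_j=2^{-j}$, let $L_0f=f$, and for $j\ge1$ set
$$L_jf(x)=\sum_{i=1}^d\big[f(x+h_je_i)-2f(x)+f(x-h_je_i)\big].$$
Fix a smooth even function $\chi$ that equals 1 for $|\omega|\le1$ and 0 for $|\omega|\ge2$. Define even kernels by
$$\mathcal F[K_0]=\chi,\qquad \mathcal F[K_j](\omega)=\frac{\chi(h_j\omega)-\chi(2h_j\omega)}{-4\sum_i\sin^2(h_j\omega_i/2)},\quad j\ge1.$$
The denominator is the Fourier multiplier of $L_j$, and it does not vanish on the support of the numerator. The kernels $K_j$, $j\ge1$, are thus dilates of one Schwartz function, and $\sup_j\|K_j\|_1<\infty$. The numerators telescope, so every 1-Lipschitz $f$ satisfies
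$$\Big\|f-\sum_{j=0}^J(L_jf)*K_j\Big\|_\infty\le C2^{-J}. \tag{3.3}$$

For bounded $g$, define the deconvolved test function
$$g^{[j]}(z)=\int g(z+u)\,(K_j*\mathcal K_{h_j})(u)\,du.$$
By (N1), $K_j*\mathcal K_{h_j}*\eta=K_j$. Hence $\mathbb E\,g^{[j]}(Z_1)=\int g*K_j\,d\mu$.

Next we discretize each scale. For $k\ge j$, choose a smallest subset of $\mathcal S_\alpha$ in which every $f\in\mathcal S_\alpha$ has a representative $f_{jk}$ with $\|L_jf-L_jf_{jk}\|_\infty\le2^{-k}$. Using the soft threshold $\Theta_\tau(t)=\operatorname{sign}(t)(|t|-\tau)_+$, put
$$g_{jk}(f)=\Theta_{2^{-k}}(L_jf_{jk}),\qquad\text{so that}\qquad\|g_{jk}(f)-L_jf\|_\infty\le2^{1-k}. \tag{3.4}$$

Let $a=1$ if $D_2>D_1$, and $a=1/\alpha$ otherwise. For a constant $\gamma\ge0$, set
$$J=\lfloor D^{-1}\log_2n\rfloor,\qquad k_j=J+\lceil\gamma|j-aJ|\rceil,\qquad\mathcal G_j=\{g_{jk_j}(f):f\in\mathcal S_\alpha\}.$$
The estimator $\hat\mu$ is a measurable minimizer over $\sigma\in\mathcal P$ of
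$$R_n(\sigma)=\sum_{j=0}^J\max_{g\in\mathcal G_j}\Big|\int g*K_j\,d\sigma-\frac1n\sum_{i=1}^ng^{[j]}(Z_i)\Big|. \tag{3.5}$$
It exists because the sets $\mathcal G_j$ are finite and $\mathcal P$ is weakly compact. We build $\hat\nu$ in the same way from the second sample.

### 3.2. Upper bound

**Theorem 2.** *Assume (N1) and (N2), and let $\alpha\in[1,2]$. For a suitable $\gamma=\gamma(d,\alpha,\beta,\kappa)$ and all $n\ge2$,*
$$\sup_{\mu\in\mathcal P}\mathbb E\|\hat\mu-\mu\|_{\mathcal S_\alpha}\le C\,n^{-1/D}(\log n)^3.$$
*The logarithm can be removed if $D_1<2$, and also if $d\ge2$ and $D_1\notin\{2,D_2\}$. Under the Cost assumption, the same bounds hold for*
$$\sup_{\mu,\nu\in\mathcal P}\mathbb E\,|T_{\mathsf c}(\hat\mu,\hat\nu)-T_{\mathsf c}(\mu,\nu)|\qquad\text{and}\qquad\sup_{\mu\in\mathcal P}\mathbb E\sup_{\nu\in\mathcal P}|T_{\mathsf c}(\hat\mu,\nu)-T_{\mathsf c}(\mu,\nu)|.$$

Together, the two theorems show that $1/D$ is the minimax exponent for $T_p$. Root-$n$ estimation is possible if $d+2\beta<2\alpha$ and impossible if $d+2\beta>2\alpha$. The estimator depends on the cost only through $\alpha$, so one pair $(\hat\mu,\hat\nu)$ serves for all $p\ge2$. When $W_p(\mu,\nu)$ is bounded away from zero, the upper bound also applies to $W_p$ itself.

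### 3.3. Convex test functions

The case $\alpha=2$ gives the optimal rate for estimating the expectations of all convex Lipschitz functions at once. Let $\mathcal C$ be the class of convex 1-Lipschitz functions on $\mathbb R^d$.

**Corollary 1.** *Suppose that the Noise assumption holds, with $d\ge2$, $\beta\ne3/2$ and $d+2\beta\ne4$. Then, over estimators $\tilde\mu$ with values in $\mathcal P$,*
$$\inf_{\tilde\mu}\sup_{\mu\in\mathcal P}\mathbb E\sup_{f\in\mathcal C}\Big|\int f\,d(\tilde\mu-\mu)\Big|\asymp n^{-1/2}\vee n^{-2/(d+2\beta)}\vee n^{-2/(d+4\beta-3)}.$$

## 4. Conclusion

Table 1 compares our rates with those of the direct case. A smooth cost remains an advantage under measurement error, but the advantage shrinks as the errors get smoother. For direct data with $d\ge4$, the exponent for $p\ge2$ is twice the exponent for $p=1$. With errors, this ratio tends to 1 as $\beta\to\infty$.

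**Table 1.** *Values of $D$ in the minimax rate $n^{-1/D}$ for $W_p^p$, up to logarithms.*

| | Direct observations | Errors of order $\beta$ |
|---|---|---|
| $p=1$ | $2\vee d$ | $2\vee(d+2\beta)$ |
| $1<p<2$ | $2\vee\frac dp$ | $2\vee\frac{d+2\beta}p\vee\big(2\beta-1+\frac{d-1}p\big)$ |
| $p\ge2$ | $2\vee\frac d2$ | $2\vee\frac{d+2\beta}2\vee\frac{d+4\beta-3}2$ |

Some questions remain. We do not identify the logarithmic factor in the risk for a single pair $(\mu,\nu)$. The criterion (3.5) is convex, but it involves very many test functions and we give no efficient algorithm. Our least favourable measures do not have bounded densities, so Theorem 1 does not cover that smaller model. Unknown error laws and the estimation of transport maps are also left open.

## 5. Proofs

The constants $c,C>0$ may change from line to line. They depend only on $d$, $\alpha$, the cost and $\eta$.

### 5.1. Proof of Theorem 1

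Let $o=(3/4,\dots,3/4)$. The lower bound $cn^{-1/2}$ follows from Le Cam's two-point method, with $\nu=\delta_0$, $\mu=(\frac12+t)\delta_0+(\frac12-t)\delta_o$ and $t\in\{0,cn^{-1/2}\}$. It remains to prove (2.1) and (2.2) with $D_i=\max(D_1,D_2)$ in place of $D$. We use Configuration $i$ below. The case $i=2$ is needed only for $p>1$.

#### 5.1.1. Construction of the measures

The construction has two parameters $\varepsilon,\delta\in(0,1)$. They will satisfy $\varepsilon\le n^{-c}$ and $\delta\ge c/\log n$, so every positive power of $\varepsilon$ is $o(\delta)$. Put
$$w=\varepsilon^{1/\alpha},\qquad v=d^{-1/2}(1,\dots,1),\qquad R=1/8,\qquad r=R\,\mathbf 1_{\{p>2\}},$$
and let $S$ be a large constant.

*Configuration 1.* Let $h=w$. The points $x_1,\dots,x_N$ are those of $o+Sw\mathbb Z^d$ within distance $1/16$ of $o$, so that $N\asymp w^{-d}$. Set
$$V=\{z:|z|\le\delta w\},\qquad y_k^-=x_k+rv,\qquad y_k^+=y_k^-+wv.$$

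*Configuration 2.* Let $h=\varepsilon$. Take a cubic lattice of mesh $Sw$ through $o$ in the hyperplane $o+v^\perp$. The points $x_1,\dots,x_N$ are its points within distance $1/16$ of $o$, so that $N\asymp w^{1-d}$. Set
$$V=\{sv+t:|s|\le\delta h,\ t\perp v,\ |t|\le\delta w\},\qquad y_k^-=x_k-rv,\qquad y_k^+=x_k+Rv.$$

In Configuration $i$, the volume $|V|$ satisfies
$$h^{2\beta}N^{-2}|V|^{-1}\le C\delta^{-d}\varepsilon^{D_i}. \tag{5.1}$$

Fix an integer $m\ge\max(2,\beta)$ and let $I=\{0,\dots,m\}^d$. For $u\in I$, put $b_u=\prod_l(-1)^{u_l}\binom m{u_l}$. Then $b_0=1$, $\sum_ub_u=0$ and $\sum_ub_uu=0$. Let $a_0=1/2$, let $a_u=1/(2|I|-2)$ for $u\ne0$, and set $\theta_*=\min_ua_u/(4\max_u|b_u|)$.

Write $U_{ku}$ for the uniform law on $x_k+hu+V$. For $\theta,\vartheta\in[-\theta_*,\theta_*]^N$, define
$$\mu_\theta=\frac12\delta_0+\frac1{2N}\sum_{k=1}^N\sum_{u\in I}(a_u+\theta_kb_u)U_{ku},$$
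$$\nu_\vartheta=\frac12\delta_0+\frac1{2N}\sum_{k=1}^N\Big[\big(\tfrac12+\vartheta_k\big)\delta_{y_k^-}+\big(\tfrac12-\vartheta_k\big)\delta_{y_k^+}\Big].$$
These are probability measures. Apart from the atom at 0, they are supported in $[1/2,1]^d$ for large $n$. Any two points $x,y$ of this cube satisfy $|x-y|\le|x|$. Replacing transfers $x\to0$ and $0\to y$ by $x\to y$ and $0\to0$ therefore does not increase the cost, and we may match the two atoms at 0 with each other.

#### 5.1.2. Computation of the transport cost

We use a reduced cost $\tilde{\mathsf c}(x,y)$, which differs from $|x-y|^p$ by a linear function of $x$ plus a function of $y$. The mean of $\mu_\theta$ does not depend on $\theta$, so this changes the optimal value only by a function of $\vartheta$.

We claim that there are constants $c_u^\pm$ with three properties. First, the differences $\lambda_u=c_u^--c_u^+$ satisfy
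$$\lambda_0<\lambda_*:=\min_{u\ne0}\lambda_u. \tag{5.2}$$
Second, for every $x\in x_k+hu+V$,
$$\tilde{\mathsf c}(x,y_k^\pm)=\varepsilon c_u^\pm+O(\delta\varepsilon). \tag{5.3}$$
Third, for such $x$ and all $l\ne k$,
$$\tilde{\mathsf c}(x,y_l^+)\ge\tilde{\mathsf c}(x,y_k^+),\qquad\tilde{\mathsf c}(x,y_l^-)\ge\tilde{\mathsf c}(x,y_k^-)+(\lambda_*-\lambda_0)\varepsilon. \tag{5.4}$$

*Configuration 1.* Take $\tilde{\mathsf c}(x,y)=\Phi(y-x-rv)$. If $p\le2$, let $\Phi=\Phi_0=|\cdot|^p$. If $p>2$, let
$$\Phi(z)=|Rv+z|^p-R^p-pR^{p-1}v\cdot z,$$
and let $\Phi_0$ be its quadratic Taylor polynomial at 0. The form $\Phi_0$ is then positive definite and has $v$ as an eigenvector.

In both cases (5.3) holds with $c_u^-=\Phi_0(u)$ and $c_u^+=\Phi_0(u-v)$. For $u\ne0$ we have $u\cdot v>0$, and so
$$\lambda_u-\lambda_0=\Phi_0(u)+\Phi_0(v)-\Phi_0(u-v)>0.$$
Indeed, for $p\le2$ we have $|u-v|^p<(|u|^2+|v|^2)^{p/2}\le|u|^p+|v|^p$, while for $p>2$ the expression is a positive multiple of $u\cdot v$. Finally, $\Phi(z)\ge c|z|^\alpha$ on bounded sets. Thus $\tilde{\mathsf c}(x,y_l^\pm)\ge c(S-C)^\alpha\varepsilon$ for $l\ne k$, which gives (5.4) for large $S$.

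*Configuration 2.* Subtract $R^p$ from the cost at the targets $y_l^+$, and $r^p$ at the targets $y_l^-$. Write $x-x_k=sv+t$ with $t\perp v$. Since $h=o(\delta w)$, we have $s=h\,u\cdot v+O(\delta h)$ and $|t|\le2\delta w$. With $t_l=t+x_k-x_l$,
$$|x-y_l^+|^2=(R-s)^2+|t_l|^2,\qquad|x-y_l^-|^2=(r+s)^2+|t_l|^2.$$
Note that $w^2\le\varepsilon$, and that $w^p=\varepsilon$ when $r=0$. Hence (5.3) holds with
$$c_u^+=-pR^{p-1}u\cdot v,\qquad c_u^-=pr^{p-1}u\cdot v,$$
and (5.2) follows. For $l\ne k$ we have $|t_l|\ge(S-2)w\ge|t|$, which proves the first part of (5.4). The cost to $y_l^-$ exceeds the cost to $y_k^-$ by at least $c(Sw)^p$ if $p\le2$, and by at least $c(Sw)^2$ if $p>2$. Both quantities equal $cS^\alpha\varepsilon$, so the second part holds for large $S$.

We now deduce that, uniformly in $\theta$ and $\vartheta$,
$$T_p(\mu_\theta,\nu_\vartheta)=\Gamma(\vartheta)+\frac\varepsilon{2N}\sum_{k=1}^N\big[g_1\theta_k+g_2(\vartheta_k-\theta_k)_+\big]+O(\delta\varepsilon), \tag{5.5}$$
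where $\Gamma$ does not depend on $\theta$, $g_1=\sum_ub_uc_u^+$ and $g_2=\lambda_*-\lambda_0>0$.

For the upper bound, transport within each cell $k$. Fill $y_k^-$ from $U_{k0}$ as far as possible. Cover the deficit $(\vartheta_k-\theta_k)_+$ from a component $u$ with $\lambda_u=\lambda_*$, which has enough mass by the choice of $\theta_*$. Send the rest to $y_k^+$. By (5.3), the cell costs $\varepsilon/(2N)$ times
$$\sum_u(a_u+\theta_kb_u)c_u^++\lambda_0\big(\tfrac12+\vartheta_k\big)+g_2(\vartheta_k-\theta_k)_++O(\delta). \tag{5.6}$$

For the lower bound, use the dual potential $\psi(y_k^+)=0$, $\psi(y_k^-)=\varepsilon\lambda^{(k)}$. Here $\lambda^{(k)}=\lambda_0$ if $\vartheta_k\le\theta_k$, and $\lambda^{(k)}=\lambda_*$ otherwise. By (5.3) and (5.4), on $x_k+hu+V$ we have
$$\min_y\{\tilde{\mathsf c}(x,y)-\psi(y)\}=\varepsilon\big[c_u^++\min(0,\lambda_u-\lambda^{(k)})+O(\delta)\big].$$
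The minimum on the right vanishes for $u\ne0$. Integrating and adding the integral of $\psi$ gives (5.6) again in each cell. This proves (5.5).

#### 5.1.3. Final lower bound

The density of $Z_1$ under $\mu_\theta$ is
$$q_\theta=q_0+\sum_k\theta_k\,\Delta_k*\eta,\qquad\Delta_k=\frac1{2N|V|}\sum_ub_u\mathbf 1_{x_k+hu+V}.$$
The atom at 0 ensures that $q_\theta\ge\eta/2$. Since $m\ge\beta$,
$$\Big|\sum_ub_ue^{ihu\cdot\omega}\Big|=\prod_l|1-e^{ih\omega_l}|^m\le C\big(h\min_l|\omega_l|\big)^\beta.$$
The sets $x_k+V$ are disjoint. Hence (N3), Plancherel's identity and (5.1) give, for every $t\in\mathbb R^N$,
$$\int\frac{(\sum_kt_k\,\Delta_k*\eta)^2}{q_\theta}\le\frac{Ch^{2\beta}}{N^2|V|^2}\Big\|\sum_kt_k\mathbf 1_{x_k+V}\Big\|_2^2\le C\delta^{-d}\varepsilon^{D_i}|t|^2. \tag{5.7}$$
We choose $\varepsilon=c(\delta^d/n)^{1/D_i}$, so that the right side is at most $c_0|t|^2/n$ for a small constant $c_0\le1$.

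Suppose first that $d=1$ and $i=2$, so that $N=1$. Take $\delta$ to be a small constant and $\vartheta=0$. By (5.5), one of the values $\theta=\pm\theta_*$ gives a cost that differs by at least $c\varepsilon$ from the cost at $\theta=0$. The two-point method and (5.7) then prove both assertions. In all other cases, $n^c\le N\le n^C$.

*Proof of (2.2).* Let $\delta$ be a small constant. The Varshamov–Gilbert lemma [22] provides at least $2^{N/8}$ vectors in $\{\pm\theta_*\}^N$ at mutual Hamming distance at least $N/8$. For two of them, let $G(\nu)=T_p(\mu_\theta,\nu)-T_p(\mu_{\theta'},\nu)$. By (5.5),
$$2\sup_\nu|G(\nu)|\ge G(\nu_{\theta'})-G(\nu_\theta)=\frac{g_2\varepsilon}{2N}\sum_k|\theta_k-\theta_k'|+O(\delta\varepsilon)\ge c\varepsilon.$$
By (5.7), the Kullback–Leibler divergences between the sample laws are at most $c_0N$. Fano's inequality gives (2.2).

*Proof of (2.1).* Let $M=\lceil\log n\rceil$. There are probability measures $\pi_0,\pi_1$ on $[-\theta_*,\theta_*]$ whose first $M$ moments agree and whose first absolute moments differ by at least $c/M$ [3, 14]. Take $\vartheta=0$ and $\delta=c_1/M$ with $c_1$ small.

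Under the priors $\pi_0^{\otimes N}$ and $\pi_1^{\otimes N}$, the second term of (5.5) has means that differ by at least $c\varepsilon/M$. Its standard deviations are $O(\varepsilon/\sqrt N)=o(\varepsilon/M)$. So, with probability tending to one, the two priors put $T_p(\mu_\theta,\nu_0)$ in two intervals at distance at least $c\varepsilon/M$.

To compare the two mixtures of sample laws, change the prior one coordinate at a time. Fix $\theta_l$ for $l\ne k$, let $q$ be the density at $\theta_k=0$, and put $\varphi=(\Delta_k*\eta)/q$. Under $q$, the function $\varphi$ is centred, and its variance is at most $1/n$ by (5.7). Expand the likelihood ratio as
$$\prod_{l=1}^n\big(1+\theta_k\varphi(Z_l)\big)=\sum_{j=0}^n\theta_k^jE_j.$$
The $E_j$ are orthogonal under $q^{\otimes n}$, and $\mathbb E E_j^2\le\binom njn^{-j}\le1/j!$. The terms with $j\le M$ cancel when we integrate against $\pi_0-\pi_1$.

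Each change of coordinate thus costs at most $C/\sqrt{M!}$ in total variation. The two mixtures are at distance at most $CN/\sqrt{M!}\to0$, and the method of two fuzzy hypotheses [22, Theorem 2.15] bounds the risk below by $c\varepsilon/M$. Since $d/D_i\le2$, this is at least $cn^{-1/D_i}(\log n)^{-3}$. ∎

### 5.2. Proof of Theorem 2

By (3.2), it suffices to bound $\mathbb E\|\hat\mu-\mu\|_{\mathcal S_\alpha}$. We may assume that $n$ is large.

#### 5.2.1. A first inequality

By (3.3) and (3.4), each $f\in\mathcal S_\alpha$ is uniformly within $C(2^{-J}+\sum_j2^{-k_j})$ of $\sum_{j\le J}g_{jk_j}(f)*K_j$. The integral of the latter function against $\hat\mu-\mu$ is at most $R_n(\hat\mu)+R_n(\mu)\le2R_n(\mu)$ in absolute value. Therefore
$$\|\hat\mu-\mu\|_{\mathcal S_\alpha}\le C\Big(2^{-J}+\sum_{j=0}^J2^{-k_j}\Big)+2R_n(\mu). \tag{5.8}$$
The first term is $O(2^{-J})$ if $\gamma>0$, and $O(J2^{-J})$ if $\gamma=0$.

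#### 5.2.2. Control of the stochastic term

For $0\le j\le k$, write $h=2^{-j}$ and $\tau=2^{-k}$, and define
$$(\ell_{jk},H_{jk})=\begin{cases}\big(h,\ \tau^{-d/\alpha}\big)&\text{if }\tau\le h^\alpha,\\[2pt]\big((\tau/h)^{1/(\alpha-1)},\ \ell_{jk}^{-1}\tau^{-(d-1)/\alpha}\big)&\text{if }h^\alpha<\tau\le h.\end{cases} \tag{5.9}$$
The second case is empty when $\alpha=1$. Otherwise the two formulas agree at $\tau=h^\alpha$. Changing $k$ by one changes $\ell_{jk}$ and $H_{jk}$ by bounded factors.

Put $g_{j,j-1}(f)=0$ and decompose
$$g_{jk_j}(f)=\sum_{k=j}^{k_j}\big(g_{jk}(f)-g_{j,k-1}(f)\big).$$
Consider the increment $g$ of index $k$, and suppose for the moment that $d\ge2$. It has three properties.

- We have $\|g\|_\infty\le C\tau$, by (3.4) and the bound $\|L_jf\|_\infty\le2dh$.
- As $f$ varies, $g$ ranges over at most $\exp(CH_{jk})$ functions, by Lemma A.1.
- We have $\sup_x\mathbb P(g(x+\xi_1)\ne0)\le C(h/\ell_{jk})^\kappa$, by Lemma A.2.

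By (N1) and Minkowski's inequality, it follows that
$$\|g^{[j]}\|_\infty\le Ch^{-\beta}\tau,\qquad\mathbb E\,g^{[j]}(Z_1)^2\le Ch^{-2\beta}\tau^2(h/\ell_{jk})^\kappa.$$
Bernstein's inequality and a union bound over the increments [23, Section 2.2] now give
$$\mathbb E R_n(\mu)\le C\sum_{j=0}^J\sum_{k=j}^{k_j}2^{-k}\bigg(\sqrt{\frac{A_{jk}}n}+\frac{B_{jk}}n\bigg), \tag{5.10}$$
where $A_{jk}=h^{-2\beta}(h/\ell_{jk})^\kappa H_{jk}$ and $B_{jk}=h^{-\beta}H_{jk}$. For $d=1$, the same bound holds with $A_{jk}$ and $B_{jk}$ multiplied by $k+1$.

#### 5.2.3. Conclusion of the proof

For fixed $k$, the functions $\log_2A_{jk}$ and $\log_2B_{jk}$ are affine in $j$ on $[0,k/\alpha]$ and on $[k/\alpha,k]$. Their values at the endpoints are as follows. The last column is absent if $\alpha=1$.

| | $j=0$ | $j=k/\alpha$ | $j=k$ |
|---|---|---|---|
| $\log_2A_{jk}$ | $kd/\alpha$ | $kD_1$ | $k(D_2+1-\kappa)$ |
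| $\log_2B_{jk}$ | $kd/\alpha$ | $k(d+\beta)/\alpha$ | $k(\beta+(d-1)/\alpha)$ |

Since $\beta>0$ and $\alpha\le2$, every coefficient of $k$ in the second row is smaller than $D_1$. Moreover,
$$D_1-D_2=\frac{2\beta+1}\alpha-2\beta+1\ge\frac32-\beta. \tag{5.11}$$
If $\kappa<1$, then (N2) and (5.11) give $D_2+1-\kappa<D_1$. With $D'=\max(D_1,D_2)$, we conclude that
$$A_{jk}\vee B_{jk}\le2^{D'k-b|j-ak|} \tag{5.12}$$
for a constant $b\ge0$, which can be taken positive if $D_1\ne D_2$. Recall that $n\asymp2^{DJ}$.

*The general bound.* Take $\gamma=0$. The sum (5.10) has $O(J^2)$ terms. Each is $O(J2^{-J})$, because $k\le J$ and $D\ge\max(2,D')$. With (5.8), this gives the bound $Cn^{-1/D}(\log n)^3$.

*The case $D_1<2$.* Here $\beta<3/2$, so $D'<2=D$ by (5.11). Fix $D''\in(\max(1,D'),2)$. Then $(k+1)(A_{jk}\vee B_{jk})\le C2^{D''k}$. Each $k\le(1+\gamma)J+1$ occurs in (5.10) for at most $k+1$ values of $j$, and larger $k$ do not occur. Hence
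$$\mathbb E R_n(\mu)\le Cn^{-1/2}+Cn^{-1}J\,2^{(D''-1)(1+\gamma)J}.$$
This is $O(n^{-1/2})$ for small $\gamma>0$.

*The case $d\ge2$, $D_1>2$ and $D_1\ne D_2$.* Now $D=D'>2$, and we may assume that $0<b<D-2$. Write $k=J+m$ and $u=|j-aJ|$. Then $|j-ak|\ge u-|m|$ and $m\le\gamma u+1$. By (5.12), the corresponding term of (5.10) is at most
$$C2^{-J}2^{-m}\Big(2^{(Dm+b|m|-bu)/2}+2^{Dm+b|m|-bu}\Big).$$
The sum over $m\le0$ is at most $C2^{-J}2^{-bu/2}$. The sum over $0<m\le\gamma u+1$ is at most $C2^{-J}2^{(D+b)\gamma u-bu/2}$. With $\gamma=b/(4D+4b)$, summing over $j$ gives $\mathbb E R_n(\mu)\le C2^{-J}$. Inequality (5.8) completes the proof. ∎

### 5.3. Proof of Corollary 1

The cutoff argument of Lemma A.3 applies to $f-f(0)$ for every $f\in\mathcal C$. The loss is therefore at most $C\|\hat\mu-\mu\|_{\mathcal S_2}$, and Theorem 2 gives the upper bound.

For the quadratic cost, the function $g_\psi$ in Lemma A.3 is a convex Lipschitz function minus $|x|^2$. On $\Omega$ it is thus a difference of two elements of $2\sqrt d\,\mathcal C$. Consequently,
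$$\sup_\nu|T_2(\tilde\mu,\nu)-T_2(\mu,\nu)|\le C\sup_{f\in\mathcal C}\Big|\int f\,d(\tilde\mu-\mu)\Big|,$$
and (2.2) gives the lower bound. ∎

## Appendix

In the first two lemmas, $0\le j\le k$, $h=2^{-j}$, $\tau=2^{-k}$, and $\ell=\ell_{jk}$ and $H_{jk}$ are given by (5.9).

We use Bronshtein's theorem [2] in the following form. On a fixed cube of dimension $m\ge1$, the convex functions whose supremum norm and Lipschitz constant are bounded by a given constant can be covered by $\exp(C\epsilon^{-m/2})$ uniform balls of radius $\epsilon\le1$. For $m=0$, the number of balls needed is $C/\epsilon$.

**Lemma A.1.** *The class $\mathcal S_\alpha$ can be partitioned into at most $\exp(CH_{jk})$ parts such that $\|L_jf-L_j\tilde f\|_\infty\le\tau$ whenever $f$ and $\tilde f$ lie in the same part. For $d=1$, $H_{jk}$ is replaced by $(k+1)H_{jk}$.*

For $\alpha=2$, $d\ge2$ and $h^2<\tau\le h$, the entropy is thus $O(h\tau^{-(d+1)/2})$, whereas Bronshtein's theorem alone gives $O(\tau^{-d/2})$.

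*Proof.* It suffices to obtain accuracy $C\tau$, since we can then increase $k$ by a constant. Put $w=\tau^{1/\alpha}$. We use the elementary bounds
$$t^\alpha\le r^\alpha+r^{\alpha-2}t^2,\qquad t^\alpha\le r^{\alpha-1}t+r^{\alpha-2}t^2\qquad(t\ge0,\ r>0). \tag{A.1}$$
For a positive definite quadratic form $Q$, define the convex function
$$f^Q(q)=\sup_y\{q\cdot y-Q(y)-f(y)\}.$$
A maximizer $y$ satisfies $|q-\nabla Q(y)|\le1$, because $f$ is 1-Lipschitz. For a fixed $x\in[-1,2]^d$, put
$$U_f(s)=\sup_z\{s\cdot z-Q(z)-f(x+z)+f(x)\}\ge0.$$
Expanding $Q(x+z)$ shows that
$$U_f(s)-U_{\tilde f}(s)=f(x)-\tilde f(x)+(f^Q-\tilde f^Q)\big(s+\nabla Q(x)\big). \tag{A.2}$$

*Step 1: the case $\tau\le h^\alpha$.* This case is essentially known [12, 17]. Take $Q(z)=w^{\alpha-2}|z|^2$. The functions $u\mapsto w^{2-\alpha}f^Q(w^{\alpha-2}u)$ are convex, uniformly bounded and uniformly Lipschitz on any fixed cube. Bronshtein's theorem with $\epsilon=w^2/2$ gives $\exp(Cw^{-d})$ parts, on each of which $|f^Q-\tilde f^Q|\le\tau$ for $|q|\le Cw^{\alpha-2}$.

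If $s$ is a slope of $f$ at $x$, then $U_f(s)\le\tau$ by (3.1) and (A.1). So (A.2) gives $f(x)-\tilde f(x)\le2\tau$. By symmetry $\|f-\tilde f\|_\infty\le2\tau$, which settles this case.

*Step 2: the partition when $h^\alpha<\tau\le h$.* Now $\alpha>1$ and $w\le\ell\le1$. Put $\rho=\tau/h=\ell^{\alpha-1}$. Write $z_{-i}$ for $z$ without its $i$th coordinate, and let
$$Q_i(z)=9d\big(\ell^{\alpha-2}z_i^2+w^{\alpha-2}|z_{-i}|^2\big),\qquad i=1,\dots,d.$$
We record $f^{Q_i}$ only on the set
$$\Sigma_i=\{q:\ q_i\in\rho\mathbb Z,\ |q_i|\le C\ell^{\alpha-2},\ \|q_{-i}\|_\infty\le Cw^{\alpha-2}\}.$$
It consists of $O(1/\ell)$ cubes of dimension $d-1$. For $q\in\Sigma_i$, the maximizers $y$ are bounded and $|f^{Q_i}(q)|\le Cw^{\alpha-2}$. The rescaling of Step 1 therefore applies on each cube. It gives entropy $Cw^{-(d-1)}$ per cube, or $C(k+1)$ if $d=1$. We obtain a partition of the stated size such that any $f,\tilde f$ in the same part satisfy
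$$|f^{Q_i}-\tilde f^{Q_i}|\le\tau\quad\text{on }\Sigma_i,\qquad i=1,\dots,d. \tag{A.3}$$

*Step 3: either the values or the slopes are close.* Assume (A.3), and let $s,\tilde s$ be slopes of $f,\tilde f$ at $x\in[-1,2]^d$. We show that
$$|f(x)-\tilde f(x)|\le6\tau\qquad\text{or}\qquad\|s-\tilde s\|_\infty\le100\rho. \tag{A.4}$$
Let $v=\tilde s-s$, suppose that $|v_i|=\|v\|_\infty>100\rho$, and take $Q=Q_i$. We first check that
$$|z|^\alpha\le\tfrac18|v\cdot z|+Q(z)+\tau\qquad\text{for all }z. \tag{A.5}$$
If $|z_i|\le2\|z_{-i}\|_1$, then $|z|^2\le9d|z_{-i}|^2$, and the first bound of (A.1) with $r=w$ suffices. Otherwise $|z|\le2|z_i|$ and $|v\cdot z|\ge50\rho|z_i|$. The second bound with $r=\ell$ then gives $|z|^\alpha\le2\rho|z_i|+4\ell^{\alpha-2}z_i^2$, which again implies (A.5).

Write $U(t)=U_f(s+tv)$, $\tilde U(t)=U_{\tilde f}(s+tv)$ and $\Lambda=f(x)-\tilde f(x)$. Since $|v_i|>100\rho$, there are $t_1\in[0.24,0.25]$ and $t_2\in[0.75,0.76]$ at which $s+tv+\nabla Q(x)$ belongs to $\Sigma_i$. By (A.2) and (A.3),
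$$|U(t_l)-\tilde U(t_l)-\Lambda|\le\tau,\qquad l=1,2. \tag{A.6}$$

The function $F(z)=f(x+z)-f(x)-s\cdot z$ satisfies both
$$F(z)\ge-|z|^\alpha\qquad\text{and}\qquad F(z)\ge t_2\,v\cdot z-Q(z)-U(t_2).$$
Average these inequalities with weights $1-\theta$ and $\theta$, where $\theta=\big(t_1+\frac18\operatorname{sign}(v\cdot z)\big)/t_2\in[0,\frac12]$. Using (A.5), we get
$$\begin{aligned}F(z)&\ge t_1v\cdot z+\tfrac18|v\cdot z|-(1-\theta)|z|^\alpha-\theta Q(z)-\theta U(t_2)\\&\ge t_1v\cdot z-Q(z)-\tau-\tfrac12U(t_2).\end{aligned}$$
Thus $U(t_1)\le\tau+U(t_2)/2$. The same argument for $\tilde f$, starting from the other end of the segment, gives $\tilde U(t_2)\le\tau+\tilde U(t_1)/2$. Combining these with (A.6),
$$\tilde U(t_1)+\Lambda-\tau\le U(t_1)\le\tau+\tfrac12\big(\tilde U(t_2)+\Lambda+\tau\big)\le2\tau+\tfrac12\Lambda+\tfrac14\tilde U(t_1).$$
As $\tilde U(t_1)\ge0$, it follows that $\Lambda\le6\tau$. Exchanging $f$ and $\tilde f$ proves (A.4).

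*Step 4: second differences.* Since $\alpha>1$, a slope at a point of differentiability equals the gradient. By (A.4), the partial derivatives of the Lipschitz function $G=\Theta_{6\tau}(f-\tilde f)$ are bounded by $100\rho$ almost everywhere. Also $\|f-\tilde f-G\|_\infty\le6\tau$. Hence
$$\|L_j(f-\tilde f)\|_\infty\le200\,d\rho h+24\,d\tau=224\,d\tau.\qquad∎$$

**Lemma A.2.** *Under (N2), for all $f\in\mathcal S_\alpha$ and $x\in\mathbb R^d$,*
$$\mathbb P\big(|L_jf(x+\xi_1)|>\tau\big)\le C(h/\ell)^\kappa.$$

*Proof.* If $\tau\le4dh^\alpha$, then $\ell\le Ch$ and there is nothing to prove. Otherwise $\alpha>1$ and $j\ge1$, and (3.1) gives $L_jf\ge-2dh^\alpha>-\tau$. So $\{|L_jf|>\tau\}$ is contained in $\bigcup_iE_i$, where $E_i$ is the set on which the second difference in direction $e_i$ exceeds $\tau/d$.

Fix a line parallel to $e_i$, parametrized by its $i$th coordinate $t$. Let $\sigma(t)$ be the $i$th component of a slope at the point $t$. By (3.1),
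$$\sigma(t')-\sigma(t)\ge-2(t'-t)^{\alpha-1}\qquad\text{for }t'>t.$$
At points of $E_i$, the same inequality gives
$$\sigma(t+h)-\sigma(t-h)\ge\frac{\tau/d-2h^\alpha}h\ge\frac{\ell^{\alpha-1}}{2d}.$$
Take $M\ge1$ points of $E_i$ on this line with mutual distances above $2h$. They lie in $[-2,3]$. Sum the increments of $\sigma$ over the $M$ intervals $[t-h,t+h]$ and over the gaps between them. Since $|\sigma|\le1$ and $t\mapsto t^{\alpha-1}$ is concave, we obtain $M\ell^{\alpha-1}\le CM^{2-\alpha}$, that is, $M\le C/\ell$. Thus $E_i$ meets every such line in a set of length at most $Cr$, where $r=h/\ell$.

Let $\eta_r(z)=r^{-1}\int_0^r\eta(z+te_i)\,dt$. By (N2), $\|\eta-\eta_r\|_1\le Cr^\kappa$ and
$$\int\sup_{z_i}\eta_r(z)\,dz_{-i}\le\|\partial_i\eta_r\|_1\le Cr^{\kappa-1}.$$
Therefore $\int_{E_i-x}\eta\le Cr^\kappa+Cr\cdot r^{\kappa-1}$. Summing over $i$ proves the lemma. ∎

**Lemma A.3.** *The Cost assumption implies (3.2).*

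*Proof.* By Kantorovich duality [24, Theorem 5.10],
$$T_{\mathsf c}(\mu,\nu)=\sup_{\psi\in C(\Omega)}\Big\{\int\psi\,d\nu-\int g_\psi\,d\mu\Big\},\qquad g_\psi(x)=\max_{y\in\Omega}\{\psi(y)-\mathsf c(x,y)\}.$$
On $[-1,2]^d$, the function $g=g_\psi-g_\psi(0)$ is bounded and Lipschitz, uniformly in $\psi$. At each $x$ in this cube, there is a bounded vector $s$ such that
$$g(x')\ge g(x)+s\cdot(x'-x)-C|x'-x|^\alpha\qquad\text{for }x'\in[-1,2]^d.$$
Indeed, take $s=0$ if $\alpha=1$, and $s=-\nabla_x\mathsf c(x,y)$ at a maximizer $y$ otherwise.

Let $0\le\zeta\le1$ be smooth, equal to 1 on $\Omega$, and supported in $(-1,2)^d$. At every $x\in\mathbb R^d$ we have $\zeta g\ge\phi-C|\cdot-x|^\alpha$, with equality at $x$, for a function $\phi$ of bounded $C^2$ norm. We take $\phi(x')=\zeta(x')[g(x)+s\cdot(x'-x)]$ if $x\in[-1,2]^d$, and $\phi=-C\zeta$ otherwise. The first-order Taylor remainder of $\phi$ is at most $C\min(|z|,|z|^2)\le C|z|^\alpha$, so $\zeta g/C\in\mathcal S_\alpha$. This controls a change of the first marginal, and the second is treated symmetrically. ∎

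**Lemma A.4.** *The families (a) and (b) of Section 2.1 satisfy the Noise assumption.*

*Proof.* Consider first a law of type (a) or a one-dimensional Gamma law. The derivatives of order $m$ of $\mathcal F[\eta]^{\pm1}$ are $O((1+|\omega|)^{\mp\beta-m})$. Under a smooth dyadic partition of the frequencies, the piece of $1/\mathcal F[\eta]$ at $|\omega|\asymp2^l$ is therefore the Fourier transform of a function of $L^1$ norm $O(2^{l\beta})$. Summing over $2^l\le C/h$ gives (N1).

The same decomposition of $\mathcal F[\eta]$ gives
$$\|\eta(\cdot+t)-\eta\|_1\le C\sum_{l\ge0}2^{-l\beta}\min(1,2^l|t|).$$
So (N2) holds with $\kappa=1$ if $\beta>1$, and with $\kappa$ slightly below $\beta$ otherwise. For the exponential law we may also take $\kappa=1$, since its density has bounded variation.

The first part of (N3) is immediate. For the second, note that $\|g*\eta\|_2\asymp\|g\|_{H^{-\beta}}$. On $\{|z|\le4\sqrt d\}$, the density $\eta$ is bounded below wherever $g*\eta$ can be nonzero. For $|z|>4\sqrt d$ and $x\in[0,2]^d$, every derivative of $\eta$ at $z-x$ is $O(\eta(z))$. This is explicit for Gamma laws, and for type (a) it follows from the asymptotics of modified Bessel functions. Pairing $g$ with a smooth cutoff of $\eta(z-\cdot)$ gives
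$$|g*\eta(z)|\le C\|g\|_{H^{-\beta}}\,\eta(z),\qquad|z|>4\sqrt d.$$
Integrating over the two regions proves (N3).

For family (b), products of the one-dimensional kernels satisfy (N1), and the triangle inequality gives (N2) with $\kappa=1$. The Fourier bounds in (N3) multiply. The integral inequality follows by applying its one-dimensional version to each coordinate in turn. ∎
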